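# A Competitive Algorithm for Preemptive Call Admission on Trees, and a Tight Bound for Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online edge-disjoint paths problem when accepted calls may later be dropped. We give an $O(1)$-competitive randomized algorithm for every tree. It extends to any number $w$ of wavelengths, and it is deterministic for $w\ge 4$. On the $n\times n$ mesh we prove an $\Omega(\log n)$ lower bound for randomized preemptive algorithms, which matches the non-preemptive upper bound of Kleinberg and Tardos.

## 1 Introduction

We study how to route as many calls as possible in a network when the calls arrive online and an accepted call may be dropped later.

**Definition 1 (Preemptive Call Admission).** An undirected graph and a number $w$ of *wavelengths* are known in advance. A sequence $J$ of *calls* arrives online, where a call is a pair of distinct vertices. When a call arrives, the algorithm either rejects it, or accepts it by choosing a wavelength and a path between its two vertices. These choices cannot be changed.

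The algorithm may *preempt* an accepted call at any time. Rejected and preempted calls are lost for good, and the remaining calls are *held*. Held calls with the same wavelength must have edge-disjoint paths. The goal is to hold as many calls as possible at the end.

The case $w=1$ is the online *edge-disjoint paths* problem. An algorithm is *$\rho$-competitive* if, on every sequence fixed in advance, it holds in expectation at least $1/\rho$ times the offline optimum.

Without preemption, the best randomized ratio for edge-disjoint paths is $\Theta(\log n)$ on the line, on trees and on the mesh [ABFR94, AGLR94, KT95]. With preemption, deterministic algorithms still lose $\Omega(\log n)$ on the line [GGK+97]. In 1999, Adler and Azar showed that preemption and randomization together give a constant ratio on the line [AA03].

This leaves the question of whether the logarithm can also be removed on trees and on the mesh. Azar, Feige and Glasner obtained a constant ratio for *vertex*-disjoint paths on trees [AFG10]. That does not settle the edge-disjoint problem, since a star carries one vertex-disjoint call but $\Theta(n)$ edge-disjoint calls. To our knowledge, the preemptive ratio for edge-disjoint paths was only known to lie between $\Omega(1)$ and $O(\log n)$ on both networks.

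On trees, the difficulty is deciding which call to drop. A long sequence of locally sensible exchanges can discard many disjoint calls and gain nothing. With several wavelengths, the algorithm may also place a call on the wrong one. On the mesh, it must further fix a path before it knows where later calls will appear.

### 1.1 Our Results

Our first result removes the logarithm on trees.

**Theorem 1.1.** *Preemptive Call Admission on trees has a randomized $O(1)$-competitive algorithm for every $w\ge1$, and a deterministic one for every $w\ge4$. The ratio is at most $155$.*

Our second result shows that the logarithm is necessary on the mesh.

**Theorem 1.2.** *For every $w\geq 1$, every randomized algorithm for Preemptive Call Admission on the $n\times n$ mesh has competitive ratio $\Omega(\log n)$.*

Kleinberg and Tardos [KT95] gave a randomized, non-preemptive, $O(\log n)$-competitive algorithm for edge-disjoint paths on the mesh. It is therefore optimal up to a constant factor even among preemptive algorithms. Table 1 collects the bounds.

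| | Without preemption | With preemption |
|---|---|---|
| Line | $\Theta(\log n)$ [ABFR94] | $\Theta(1)$ [AA03] |
| Trees | $\Theta(\log n)$ [ABFR94] | $\Theta(1)$ [Theorem 1.1] |
| Mesh | $\Theta(\log n)$ [AGLR94, KT95] | $\Theta(\log n)$ [Theorem 1.2] |

*Table 1: Randomized competitive ratios for edge-disjoint paths.*

Finally, Theorem 1.1 does not extend to edges of different capacities.

**Theorem 1.3.** *On $n$-vertex trees with arbitrary edge capacities, every randomized preemptive algorithm has competitive ratio $\Omega(\sqrt{\log\log n})$.*

### 1.2 Admission Policies

In the *capacity model* there are no wavelengths, and an edge of capacity $c$ may lie on at most $c$ held paths. A solution with $w$ wavelengths is feasible for capacity $w$. We write $\mathrm{Opt}(J,c)$ for an optimal set of calls when every edge has capacity $c$.

Our algorithm uses wavelengths and is compared with $\mathrm{Opt}(J,w)$. Our mesh lower bound gives the online algorithm capacity $w$, while the offline solution uses wavelengths. So Theorems 1.1 and 1.2 hold in both models.

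For an algorithm $\mathcal A$, we write $\mathcal A(J)$, or just $\mathcal A$, for the set of calls it holds at the end. In a tree we identify a call with its unique path. A call is *inside* a vertex set if all its vertices belong to the set, and it *misses* the vertices that are not on it.

### 1.3 Algorithms and Technical Overview

We build on the algorithm of Moseley, Pruhs, Stein and Zhou [MPSZ24] for throughput maximization on identical machines. They face the danger of putting a job on the wrong machine. Their solution is a quorum rule: one job may replace another only when a large constant fraction of all machines could accommodate it. They also divide the machines among several algorithms, and they use a quorum test, called viability, to determine which algorithm accounts for a job of the optimum.

We apply this plan with wavelengths in place of machines. Their jobs are compared by size and laxity, whereas paths in a tree have no such order. Our quorum therefore votes on vertices. A call is replaced only if it contains every vertex used by more than two thirds of the calls under consideration.

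Our algorithm TreeAlg works on a tree $T$ and has an integer parameter $k\ge1$. Let $s=3k-2$. TreeAlg runs an algorithm Quorum on $3s$ wavelengths and an algorithm Greedy on $k$ others, for a total of $10k-6$. Viable calls (Definition 2) go to Quorum, and all other calls go to Greedy.

**Theorem 1.4.** *For every tree, every sequence $J$, and all integers $k,c\ge1$,*
$$|\mathrm{Opt}(J,c)|\le\Big(25+\frac{10c}{k}\Big)\,|\mathrm{TreeAlg}(J)|.$$

**Greedy.** Greedy accepts a call if one of its $k$ wavelengths is free on all edges of the call, and it uses any such wavelength. It never preempts.

**Quorum.** Quorum maintains a partition of $V(T)$ into *zones*, which need not be connected. Each zone $Z$ has a set $H_Z$ of at most $3s$ held calls. These calls are inside $Z$ and have distinct wavelengths. Calls of different zones are vertex-disjoint, so the solution is feasible. Initially the only zone is $V(T)$, and it holds no calls.

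**Definition 2 (Cores and Viable Calls).** The *core* of a zone $Z$ is the set of vertices of $T$ that are missed by fewer than $s$ calls of $H_Z$. A call is *viable* if, on arrival, it is inside some zone and misses a vertex of that zone's core.

When a viable call $P$ arrives inside $Z$, Quorum acts as follows.

a) If $|H_Z|<3s$, *add* $P$ to $H_Z$, using a wavelength that no call of $H_Z$ has.

b) Otherwise, say that a vertex is *popular* if it lies on at least $2s+1$ of the $3s+1$ calls of $H_Z\cup\{P\}$. Choose a call $P'\in H_Z$ that contains every popular vertex, and *replace* it by $P$. That is, preempt $P'$ and give its wavelength to $P$.

If the core of $Z$ is now empty, Quorum *splits* $Z$.

c) Choose a partition $V(T)=A\cup B$ and a vertex $h$, called the *hub*, with two properties. Each of $A$ and $B$ has at least $k$ calls of $H_Z$ inside it, and every path that meets both $A$ and $B$ contains $h$.

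d) Replace $Z$ by two new zones $Z\cap A$ and $Z\cap B$. Each inherits exactly $k$ calls of $H_Z$ that are inside it. Preempt the other calls of $H_Z$.

**Analysis Sketch.** The proof of Theorem 1.4 has three parts.

- Section 2 shows that the choices in steps b) and c) always exist, and that the core of a zone only shrinks.
- Section 3 treats the non-viable calls. They all pass through a small set of vertices, and Greedy does well on such calls.
- Section 4 treats the viable calls. A zone may make arbitrarily many replacements, but the quorum rule forces almost all of the replaced calls through one edge.

Section 5 assembles these parts.

The lower bounds in Sections 6 and 7 are independent of the quorum technique. On the mesh we reveal a random set of sources piece by piece. Offline, a constant fraction of them can be routed. A path chosen online, however, runs into the neighborhoods of later sources at many scales, and it is unlikely to avoid them by luck.

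### 1.4 Related Work

Leonardi [Leo98] surveys online routing. In general networks, the ratio for edge-disjoint paths is polynomial even with preemption and randomization [BFL96]. It is logarithmic when capacities are at least logarithmic [AAP93]. If calls have arbitrary values, no constant ratio is possible even on the line [CI98].

The closest earlier result is [AFG10]. It also covers uniform vertex capacities, and it is deterministic when the capacity is at least $4$. Its constraints are on vertices rather than edges.

Filling wavelengths one after another, as Greedy may do, is a standard method for non-preemptive algorithms [AAF+01]. It does not carry over to preemptive algorithms, because a preempted call cannot move to the next wavelength.

Our zones are modeled on streaming algorithms for interval selection [EHR16, CP17]. In particular, [CP17] partitions the line into windows, keeps extreme intervals in each window, and splits a window when two disjoint intervals appear in it.

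## 2 Structure of Calls in a Tree

We first check that Quorum is well defined.

**Lemma 2.1.** *Step b) can always be carried out, and the replaced call contains the core as it was before the step. Steps a) and b) add no vertex to the core. If $v$ is in the core before such a step, then the number of calls of $H_Z$ that miss $v$ grows by one if $P$ misses $v$, and is otherwise unchanged.*

*Proof.* The claims about step a) are immediate. For step b), let $K=H_Z\cup\{P\}$. A vertex is popular exactly when at most $s$ calls of $K$ miss it. In particular, every core vertex is popular.

Since $|K|=3s+1$, any three popular vertices lie on a common call of $K$. Let $a,b$ be popular vertices at maximum distance, possibly equal. Any popular vertex $v$ lies on a common path with $a$ and $b$, and by maximality it lies between them. So a call $P'\in K$ through $a$ and $b$ contains every popular vertex, and hence the core. The viable call $P$ misses a core vertex, so $P'\in H_Z$.

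A vertex that is not popular is missed by at least $s$ calls of $K\setminus\{P'\}$, so it is outside the new core. A popular vertex lies on $P'$, so the number of calls missing it changes only through the addition of $P$. The remaining claims follow. ∎

**Lemma 2.2.** *If the core of $Z$ is empty, then step c) can be carried out. The two new zones have non-empty cores.*

*Proof.* Suppose first that for some vertex $h$, every component of $T-h$ has at most $k-1$ calls of $H_Z$ inside it. Since $h$ is not in the core, these components contain at least $s=3k-2$ calls in total. Put components into $A$ one at a time until $A$ contains at least $k$ calls. Then $A$ contains at most $2k-2$ calls, so $B=V(T)\setminus A$ contains at least $k$. Every path that meets both sets passes through $h$.

Otherwise, every vertex $v$ has a component of $T-v$ that contains at least $k$ calls. Let $v$ select the edge leading to such a component. There are more vertices than edges, so some edge is selected by both of its ends. Take $A$ and $B$ to be the two sides of this edge, and $h$ to be either end.

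In a new zone, a vertex on one of the $k$ inherited calls is missed by at most $k-1<s$ of them. So the core is non-empty. ∎

Thus every zone starts with a non-empty core, which then only shrinks. For each zone that ever exists, fix a vertex of its last non-empty core and call it the *anchor* of the zone. The anchor belongs to the core whenever a call arrives during the life of the zone.

Let $z$ be the number of zones at the end. Then there were $z-1$ splits, and $2z-1$ zones existed in all.

We need one more fact about trees.

**Lemma 2.3.** *Let $M$ be a non-empty set of vertices and $G$ a set of calls. There is a set $F$ of at most $2|M|+2|G|$ edges with the following property: every path that contains a vertex of $M$ and shares an edge with a call of $G$ uses an edge of $F$.*

*Proof.* Let $T'$ be the smallest subtree containing $M$ and all calls of $G$. Let $F$ be the set of edges of $T'$ that are incident to $M$. A path as in the statement meets $T'$ in a connected subgraph that contains a vertex $v\in M$ and at least one edge. It therefore uses an edge of $T'$ at $v$.

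We have $\sum_{v\in T'}(\deg_{T'}v-2)=-2$. A vertex outside $M$ contributes a negative term only if it is a leaf of $T'$. In that case it contributes $-1$ and is an endpoint of a call of $G$. Hence $|F|\le\sum_{v\in M}\deg_{T'}v\le 2|M|+2|G|$. ∎

## 3 Greedy and Quorum are Competitive with Non-Viable Calls

This section bounds the non-viable part of the optimum in terms of Greedy and the number of zones.

**Theorem 3.1.** *$\mathrm{Opt}(J,c)$ contains at most $6cz+(1+2c/k)\,|\mathrm{Greedy}|$ non-viable calls.*

*Proof.* Let $M$ be the set of all hubs and anchors, so $1\le|M|\le 3z$. We claim that every non-viable call $P$ contains a vertex of $M$.

If $P$ is inside a zone on arrival, then it contains the core of that zone, and hence the anchor. Otherwise, consider the first split that separated two vertices of $P$. The call $P$ meets both sides of that split, so it contains the hub.

Let $G$ be the final set of calls on the wavelength of Greedy with the fewest calls. Then $|G|\le|\mathrm{Greedy}|/k$. Every call that Greedy rejects shares an edge with a call of $G$. By Lemma 2.3, there is a set of at most $6z+2|\mathrm{Greedy}|/k$ edges such that every rejected call uses one of them. Each of these edges carries at most $c$ calls of the optimum. Adding the calls that Greedy accepts gives the bound. ∎

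## 4 Quorum is Competitive with Viable Calls

Quorum accepts every viable call, so we must show that its preemptions cost little.

**Theorem 4.1.** *$\mathrm{Opt}(J,c)$ contains at most $(24k+2c)\,z$ viable calls.*

The proof rests on the following consequence of the quorum rule.

**Lemma 4.2.** *For each zone $Z$, at most $c+s$ calls of $\mathrm{Opt}(J,c)$ are replaced in $Z$.*

*Proof.* We classify the replacements by the size of the core just before the step.

Consider the replacements at which the core has at least two vertices. Fix two vertices of the core just before the last of them. By Lemma 2.1, all of the replaced calls contain both vertices, and hence the path between them. So these calls share an edge, and the optimum contains at most $c$ of them.

At all other replacements, the core is one fixed vertex $v$. The arriving call is viable, so it misses $v$. By Lemma 2.1, each such step raises the number of calls of $H_Z$ that miss $v$. This number never falls while $v$ is in the core, and it is less than $s$ before each such step. So there are at most $s$ of these replacements. ∎

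*Proof of Theorem 4.1.* A viable call is either replaced in some zone, or belongs to some $H_Z$ when $Z$ is split or the input ends. By Lemma 4.2, each of the $2z-1$ zones accounts in this way for at most $(c+s)+3s\le c+12k$ calls of the optimum. ∎

## 5 Putting the Pieces Together

*Proof of Theorem 1.4.* If TreeAlg loses no call, there is nothing to prove. Otherwise, we claim that $|\mathrm{TreeAlg}|\ge kz$.

If $z\ge2$, then every final zone was created with $k$ calls, and steps a) and b) never decrease $|H_Z|$. If $z=1$, then a call was replaced by Quorum or rejected by Greedy. In the first case Quorum holds $3s\ge k$ calls. In the second case Greedy holds a call on each of its $k$ wavelengths. This proves the claim.

Theorems 3.1 and 4.1 now give
$$|\mathrm{Opt}(J,c)|\le\Big(24+\frac{8c}{k}\Big)kz+\Big(1+\frac{2c}{k}\Big)|\mathrm{Greedy}|\le\Big(25+\frac{10c}{k}\Big)|\mathrm{TreeAlg}|.\qquad∎$$

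*Proof of Theorem 1.1.* For $w\ge4$, run TreeAlg with $k=\lfloor (w+6)/10\rfloor$. Then $10k-6\le w\le 10k+3\le13k$. Theorem 1.4 with $c=w$ gives a ratio of at most $155$.

For $w\le3$, simulate TreeAlg with $k=1$, which uses four wavelengths. Choose $w$ of the four uniformly at random in advance, and hold exactly the calls that the simulation holds on them. This is a legal algorithm because calls never change wavelength. Its ratio is at most $\frac4w(25+10w)\le140$. ∎

## 6 Preemption Does Not Help on the Mesh

We prove Theorem 1.2 with a random instance, which is a variant of Mandelbrot's fractal percolation.

Write vertices as (column, row). Let $D$ be the largest power of two with $2\cdot5^D\le n$, so that $D=\Omega(\log n)$. Let $m=5^D$. The square $U=\{1,\dots,m\}^2$ is the *block* of level $D$. A block of level $i\ge1$ has $5^i\times5^i$ vertices and is divided into $25$ *sub-blocks* of level $i-1$.

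Each block of positive level independently draws a uniformly random ordered list of five distinct sub-blocks. These are its *children*. The *descendants* of a block are the block itself, its children, their children, and so on.

**Definition 3 (The Instance).** The instance is produced by $\mathrm{Visit}(U)$, where $\mathrm{Visit}(Q)$ is defined as follows.

- If $Q$ has positive level, visit its five children in order. Each entry of the list is read just before that child is visited.
- If $Q=\{v\}$ is the $j$-th visited block of level $0$, issue $w$ calls from the *source* $v$ to the vertex $(m+j,1)$.

The *history* at any moment is the sequence of list entries read so far.

There are $m$ distinct sources and $wm$ calls. We state two lemmas and defer their proofs.

**Lemma 6.1.** *In every outcome, at least $wm/20$ calls can be routed with $w$ wavelengths.*

Fix a deterministic preemptive algorithm with capacity $w$. A call *survives* a block $Q$ if it is issued during $\mathrm{Visit}(Q)$ and is held when that visit ends. Let $a_d$ be the least number with the following property: conditioned on any history at which the visit of a level-$d$ block begins, the expected number of calls surviving that block is at most $a_d\,w5^d$. Clearly $a_d\le1$. Let $\kappa=4500$.

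**Lemma 6.2.** *If $4\kappa\le d\le D/2$, then $a_{2d}\le a_d/4+60\kappa^2/d$.*

*Proof of Theorem 1.2.* We show by induction that $d\,a_d\le240\kappa^2$ for every power of two $d\le D$. For $d\le8\kappa$ this follows from $a_d\le1$. If $2d>8\kappa$, then Lemma 6.2 gives
$$2d\,a_{2d}\le \tfrac12\,d\,a_d+120\kappa^2\le240\kappa^2.$$

So every deterministic algorithm holds at most $240\kappa^2wm/D$ calls in expectation. By averaging over its random choices, the same holds for every randomized algorithm, and hence for that algorithm on some fixed outcome of the instance. By Lemma 6.1, its ratio is $\Omega(D)=\Omega(\log n)$. ∎

### 6.1 Proof of Lemma 6.1

We use a standard cut argument for escaping from a grid; compare [KT95].

A block of level $i$ contains at most $5^i$ sources. Consider a subset of $U$ that fits in an $r\times r$ square, where $r\le m$, and let $i$ be least with $5^i\ge r$. The subset meets at most four blocks of level $i$. So it contains at most $20r$ sources.

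Form a unit-capacity flow network on $U$. Join a super-source to each source, and let the $m$ *exit edges* from $(m,y)$ to $(m+1,y)$ lead to a super-sink. Take any cut, and let $X$ be the set of vertices of $U$ on the source side.

Let $K$ be a connected component of $X$ that spans $a$ rows and $b$ columns. In each of the $a$ rows, the edge to the right of the rightmost vertex of $K$ is cut. If $b>a$, then $a<m$. In that case $K$ contains no full column, so each of the $b$ columns has a cut vertical edge leaving $K$. Thus at least $\max(a,b)$ cut edges leave $K$, while $K$ contains at most $20\max(a,b)$ sources. Each source outside $X$ contributes its own cut edge. Hence every cut has value at least $m/20$.

An integral maximum flow gives at least $m/20$ edge-disjoint paths from distinct sources to distinct exit edges. If the path of the $j$-th source exits in row $y$, extend it along row $y$ to column $m+j$, and then along that column to $(m+j,1)$. The extensions use distinct rows and distinct columns, so the paths remain edge-disjoint. Use each path once on every wavelength. ∎

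### 6.2 Proof of Lemma 6.2

Fix a block $Q$ of level $2d$, and condition on a history at which its visit begins. Put
$$\lambda=\kappa/d\le\tfrac14,\qquad\theta=5\lambda^2.$$

We first measure how close a path comes to the sources. Let $P$ be a path that starts at a vertex $v$. For each integer $t\ge0$, take the first vertex of $P$ at $\ell_\infty$-distance $t$ from $v$, if there is one. These vertices are the *checkpoints* of $P$. For a block $R$ of level $i$, define
$$x_P(R)=\frac{\#\{\text{checkpoints of }P\text{ in }R\}}{5^i},\qquad W_P(R)=\sum_{R'\text{ descendant of }R}x_P(R').$$
The distances from $v$ to the vertices of $R$ take at most $5^i$ values, so $x_P(R)\le1$.

An accepted call with path $P$, traversed from its source, is *heavy* if $W_P(Q)>1/\theta$. Otherwise it is *light*. Capacity alone limits the number of heavy calls.

**Proposition 6.3.** *At most $(60\kappa^2/d)\,w5^{2d}$ heavy calls survive $Q$.*

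*Proof.* Each vertex lies on at most $4w$ held paths. So for a block $R$ of level $i$, the surviving paths satisfy $\sum_Px_P(R)\le4w5^i$. The block $Q$ has $5^{2d-i}$ descendants of level $i$. Hence
$$\sum_PW_P(Q)\le4w(2d+1)5^{2d}\le12d\,w5^{2d}.$$
Each heavy call contributes more than $1/\theta$ to this sum, and $12d\,\theta=60\kappa^2/d$. ∎

To bound the light calls, we show that a path through a large unexplored block is unlikely to collect little weight there. The computation is the usual Laplace transform recursion for a critical branching process.

**Proposition 6.4.** *Let $P$ be a fixed path and $R$ a block of level $i\ge d$. Over the random lists of $R$ and of the blocks contained in it,*
$$\mathbb E\,e^{-\theta W_P(R)}\le e^{-\lambda x_P(R)}.$$

*Proof.* We prove the bound for all $i\ge0$ with $\lambda_i=\min(\lambda,i\theta/2)$ in place of $\lambda$. This suffices because $d\theta/2=\frac52\kappa\lambda\ge\lambda$. The case $i=0$ is trivial.

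For $i\ge1$, write $x=x_P(R)$ and $\mu=\lambda_{i-1}$. Let $Y$ be the sum of $x_P$ over the children of $R$, so that $0\le Y\le5$. The sum of $x_P$ over all $25$ sub-blocks is $5x$, and each sub-block is a child with probability $1/5$. Hence $\mathbb EY=x$ and $\mathbb EY^2\le5x$.

Given the list of $R$, the values of $W_P$ at its children are independent. By induction and the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
$$\mathbb E\,e^{-\theta W_P(R)}\le e^{-\theta x}\,\mathbb E\,e^{-\mu Y}\le e^{-\theta x}\big(1-\mu x+\tfrac52\mu^2x\big)\le e^{-(\mu+\theta/2)x}.$$
The last step uses $\frac52\mu^2\le\theta/2$. Finally, $\mu+\theta/2\ge\lambda_i$. ∎

We index the level-$d$ descendants of $Q$ by sequences $\sigma\in\{1,\dots,5\}^d$, which say which child to take at each level. Fix $\sigma$, and let
$$R_d\subset R_{d+1}\subset\dots\subset R_{2d}=Q$$
be the resulting chain of blocks. A level $j\in\{d,\dots,2d-1\}$ is *exposed* if $R_j$ is both the first child and the central sub-block of $R_{j+1}$. Let $g_\sigma$ be the number of exposed levels. It is determined by the history at the start of $\mathrm{Visit}(R_d)$.

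**Proposition 6.5.** *Condition on the history at the end of $\mathrm{Visit}(R_d)$. Each call that survives $R_d$ is light with probability at most $e\,(1-\lambda/12)^{g_\sigma}$.*

*Proof.* The history determines the path $P$ of the call and its source $v\in R_d$. Let $j$ be an exposed level.

Since $R_j$ is central in $R_{j+1}$, every vertex within $\ell_\infty$-distance $2\cdot5^j$ of $v$ lies in $R_{j+1}$. Every vertex at distance at least $5^j$ lies outside $R_j$. The path ends outside $U$, and its distance from $v$ changes by at most one per step. So the ring $R_{j+1}\setminus R_j$ contains at least $5^j$ checkpoints.

Since $R_j$ is the first child, no other entry of the list of $R_{j+1}$ has been read. No list of a block in the ring has been read either. The four later children of $R_{j+1}$ therefore form a uniformly random subset of the $24$ sub-blocks of the ring. Let $Y_j$ and $W_j$ be the sums of $x_P$ and of $W_P$ over these four children. Then $0\le Y_j\le4$ and $\mathbb EY_j\ge 4/24$. By Proposition 6.4 and $\lambda\le1/4$,
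$$\mathbb E\,e^{-\theta W_j}\le\mathbb E\,e^{-\lambda Y_j}\le1-(\lambda-2\lambda^2)\,\mathbb EY_j\le1-\lambda/12.$$

The rings are disjoint. So the variables $W_j$ of the exposed levels are independent given the history, and $W_P(Q)\ge\sum_jW_j$. Thus $\mathbb E\,e^{-\theta W_P(Q)}\le(1-\lambda/12)^{g_\sigma}$. A light call has $e^{-\theta W_P(Q)}\ge1/e$, so Markov's inequality gives the claim. ∎

We now count the light calls that survive $Q$. Such a call also survives its own level-$d$ block, with the same path. Given the history at the start of $\mathrm{Visit}(R_d)$, the number $g_\sigma$ is fixed, and at most $a_dw5^d$ calls survive $R_d$ in expectation. By Proposition 6.5, the expected number of light calls that survive $Q$ is at most
$$e\,a_d\,w5^d\sum_\sigma\mathbb E\big[(1-\lambda/12)^{g_\sigma}\big].$$

For a uniformly random $\sigma$, each of the $d$ levels is exposed independently with probability $\frac15\cdot\frac1{25}$. So the sum equals
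$$5^d(1-\lambda/1500)^d\le5^de^{-\kappa/1500}=5^de^{-3}.$$
Hence at most $e^{-2}a_dw5^{2d}\le\frac14a_dw5^{2d}$ light calls survive $Q$ in expectation. Adding the bound of Proposition 6.3 proves Lemma 6.2. ∎

## 7 No Constant Ratio is Possible with Non-Uniform Capacities

The instance offers calls between all pairs of sibling subtrees. Only afterwards does it reveal the subtrees in which those calls will be out of the way.

*Proof of Theorem 1.3.* Fix an integer $r\ge2$. Let $\tau=r^2$, and let $h_t=2^{\tau-t}-1$ for $0\le t\le\tau$. Take the complete $2r$-ary tree of height $h_0$, and let $N$ be its number of leaves. The capacity of the edge above a vertex is the number of leaves in the subtree of that vertex. The number $n$ of vertices satisfies $\log\log n=O(r^2)$.

Let $F_0$ consist of the root. Round $t=1,\dots,\tau$ has two steps.

1. For each $v\in F_{t-1}$ and each pair $u,u'$ of its children, match the vertices $h_t$ levels below $u$ with the vertices $h_t$ levels below $u'$. For each matched pair, issue as many calls as the capacity of the edge above either vertex.
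2. Declare each child $u$ of a vertex of $F_{t-1}$ *free*, independently with probability $1/r$. If $u$ is free, put all vertices $h_t$ levels below $u$ into $F_t$. Otherwise, put $u$ itself into $F_t$.

Each $F_t$ meets every root-leaf path exactly once. The set $F_\tau$ lies at most $\sum_{t'>t}(1+h_{t'})=h_t$ levels below $F_t$. In particular, the tree is tall enough.

Offline, in every round we pair up the free children of each $v\in F_{t-1}$, leaving at most one unpaired, and accept all calls of these pairs. These calls respect the capacities. They use only edges between $F_{t-1}$ and $F_t$, so different rounds do not conflict. A vertex $v$ has two free children in expectation, and hence at least $1/2$ pairs in expectation. The number of calls of one pair is a $1/(2r)$ fraction of the number of leaves below $v$. So the expected optimum is at least $\tau N/(4r)=rN/4$.

Now consider any online algorithm. A call of round $t$ that passes through a non-free child $u$ uses the edge above $u$ and descends $h_t$ further levels. It therefore uses the edge above some vertex of $F_\tau$. These edges have total capacity $N$, so at most $N$ such calls, from all rounds together, are held at the end.

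Each call of round $t$ uses two of the edges just below $F_{t-1}$, which also have total capacity $N$. So the algorithm holds at most $N/2$ calls of round $t$ after step 1. For each of them, both children are declared free with probability $1/r^2$.

In total, the algorithm holds at most $N+\tau N/(2r^2)=3N/2$ calls in expectation. Its ratio is thus at least $r/6=\Omega(\sqrt{\log\log n})$. ∎
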